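\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\al}{\alpha}
\newcommand{\lbd}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\cF}{{\cal F}}

\begin{document}

\begin{center}
{\Large\bf Expansion Exponents for Quasi-Isolated Systems\\ with Coloured Noise}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The expansion exponent measures the change of phase volume under the noise-averaged multiplier matrix. Yukalov inferred from commuting examples that it becomes positive at large times, however weak the noise. We find its weak-noise behaviour for an arbitrary drift matrix, and for parabolic equations, with noncommuting couplings to coloured Gaussian noise. Let $\lbd_j$ be the eigenvalues of the drift and $\nu_1,\ldots,\nu_m>0$ the inverse correlation times. For all couplings outside an explicit algebraic set, the growth rate of $d$-dimensional volumes tends to the sum of the $d$ largest numbers $\re\lbd_j-k\cdot\nu$, where $k$ is a vector of nonnegative integers. No coupling gives a larger limit. Vanishingly weak noise can thus change the rate by a finite amount. We also find the whole crossover between the two orders of the weak-noise and large-time limits, which occurs at times logarithmic in the noise strength. The {\it principle of asymptotic expansion} is replaced by a criterion with an explicit critical correlation time.
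\end{abstract}

\section{Introduction}

Whether the phase volume grows or shrinks is a basic question about a nonequilibrium system. For systems exposed to noise, Yukalov [1] proposed to measure this volume along the mean trajectory. If $\bar M$ is the multiplier matrix averaged over a noise of strength $\al$, the {\it expansion exponent} is $X=\ln|\det\bar M|$. A system with small $\al$ is called quasi-isolated [2]. Two statements about such systems were put forward in Ref.~[1]. The limits $\al\to0$ and $t\to\infty$ need not commute, and $X$ is positive at large times. The second statement is the principle of asymptotic expansion. Ref.~[3] specifies that it refers to the most destabilizing noise.

The evidence in Refs.~[1,3] consists of examples where the drift and the noise are diagonal in one basis. The noise is white or has a component with infinite correlation time. Finite correlation time is named in Ref.~[1] as the general case, but is not worked out. This leaves open which systems expand, how fast they do so, and which coupling is the worst.

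Averages of noncommuting linear equations have a long history [4--6]. For short memory, the cumulant expansion [5] corrects the unperturbed rates by terms of order $\al^2$. Brandner [7] made the time-local description rigorous for weak memory kernels whose decay rate exceeds the norm of the drift. For slowly decaying memory, time-local expansions can diverge and the averaged evolution can lose invertibility [8,9]. The late-time evolution has been described through selected poles, or through the slow modes of a Markovian embedding [10,11].

We borrow two ideas. One is Kubo's embedding of the noise into an enlarged linear system [4,12]. The other is that the decay rates of a matrix-valued sum of exponentials are those of its slowest terms, provided their amplitudes are linearly independent. This underlies the method of L\"uscher and Wolff [13]. For weak noise the relevant amplitudes vanish with $\al$, each to its own order, and their independence has to be proved. We prove it for every drift, including drifts with Jordan blocks and resonances. The resulting formulas for the rate and for the crossover are, to our knowledge, new.

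Section 2 defines the systems and the exponents. Section 3 states the weak-noise laws, and Section 4 derives from them the criterion of asymptotic expansion. Examples are treated in Section 5, and Section 6 concludes. The main proofs are in the Appendices.

\section{Averaged expansion exponents}

Let the phase space $\cF$ be a complex separable Hilbert space of dimension $n\le\infty$. Real systems are complexified. We consider the Stratonovich equation
\begin{equation}\tag{1}
\frac{dM}{dt}=\Big(J+\al\sum_{r=1}^m\xi_r(t)B_r\Big)M,\qquad M(0)=1 .
\end{equation}
It governs the multiplier matrix of a linear system, and that of a nonlinear system at a steady state which the noise does not displace. The {\it coupling} $B=(B_1,\ldots,B_m)$ consists of bounded operators. The drift $J$ generates a strongly continuous semigroup which is compact for $t>0$. Every matrix qualifies, as do the usual parabolic equations in bounded domains.

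The noises are independent, real, centred and Gaussian, with
\begin{equation}\tag{2}
\langle\xi_r(t)\xi_r(t')\rangle=2\gamma_r\delta(t-t')+e^{-\nu_r|t-t'|},
\qquad \gamma_r\ge0,\quad\nu_r\ge0 .
\end{equation}
Thus $\xi_r$ is a white noise plus an independent Ornstein--Uhlenbeck process $\zeta_r$ of unit variance and correlation time $1/\nu_r$. Up to normalization, the case $m=1$, $\nu_1=0$ is the mixture of white and infrared noise used in Ref.~[1].

Put $\bar M(\al,t)=\langle M(t)\rangle$. For a finite $d\le n$ define
\begin{equation}\tag{3}
X_d(\al,t)=\ln\|{\wedge}^d\bar M(\al,t)\| .
\end{equation}
This is the logarithm of the product of the $d$ largest singular values of $\bar M$. For finite $n$, $X_n$ is the expansion exponent $X$ of Ref.~[1], while $X_1$ is the stability index of Ref.~[2]. Definition (3) needs no cutoff when $n=\infty$.

Let $\lbd_1,\lbd_2,\ldots$ be the eigenvalues of $J$, repeated with algebraic multiplicity and ordered by nonincreasing real part. We assume that there are at least $d$ of them. Only finitely many lie in any right half-plane, and on the complementary spectral subspace the semigroup has a correspondingly smaller growth rate [14, Section V.3]. Choose bases $\{e_j\}$ of the generalized eigenspaces such that $(J-\lbd_j)e_j$ is a combination of the $e_i$ with $i<j$. Let $e_j^*$ be the dual functionals, which vanish on the complementary spectral subspaces. If the noise is removed first, then
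\begin{equation}\tag{4}
\lim_{t\to\infty}\lim_{\al\to0}\frac{X_d}{t}=\sum_{j\le d}\re\lbd_j .
\end{equation}

A determinant may oscillate through zero. We therefore say that a relation holds {\it for typical $t$} if it holds as $t\to\infty$ outside a set $E$ with $|E\cap[0,T]|/T\to0$.

\section{Weak-noise limits}

A {\it mode} is a pair $a=(j,k)$, where $k=(k_1,\ldots,k_m)$ has nonnegative integer entries. Write $|k|=\sum k_r$ and $k!=\prod k_r!$. For a mode $a$ and a set $K$ of $d$ distinct modes, put
\begin{equation}\tag{5}
\mu_a=\lbd_j-k\cdot\nu,\qquad
\ep(K)=\sum_{a\in K}\re\mu_a,\qquad w(K)=\sum_{a\in K}|k| .
\end{equation}
We call $w(K)$ the weight of $K$. The central quantity is
\begin{equation}\tag{6}
S_d(\kappa)=\max_K\,[\ep(K)-\kappa w(K)],\qquad\kappa\ge0 .
\end{equation}
It is the sum of the $d$ largest {\it levels} $\ell(a)=\re\lbd_j-k\cdot\nu-\kappa|k|$. A set attaining the maximum is called $\kappa$-{\it optimal}.

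Suppose that all $\nu_r+\kappa$ are positive. Lowering any $k_r$ then raises the level. Hence an optimal set containing $(j,k)$ contains every $(j,k')$ with $k'\le k$ componentwise. Its modes satisfy $|k|<d$ and $\re\lbd_j\ge\re\lbd_d$, so only finitely many sets can ever be optimal. The function $S_d$ is convex, nonincreasing and piecewise linear. For large $\kappa$ it equals the isolated rate (4), which we denote by $S_d(\infty)$.

To specify the exceptional couplings, let $R(z)=(z-J)^{-1}$. Assign to the mode $a=(j,k)$, with $p=|k|$, the vector and the functional
\begin{align}
u_a&=\sqrt{k!}\sum_{r_1,\ldots,r_p}\ \mathop{\rm Res}_{z=\mu_a}
R(z_0)B_{r_1}R(z_1)\cdots B_{r_p}R(z_p)\,e_j ,\tag{7}\\
v_a&=\sqrt{k!}\sum_{r_1,\ldots,r_p}\ \mathop{\rm Res}_{z=\mu_a}
e_j^*\,R(z_p)B_{r_p}\cdots R(z_1)B_{r_1}R(z_0).\tag{8}
\end{align}
Here $z_0=z$ and $z_i=z+\nu_{r_1}+\cdots+\nu_{r_i}$. The sums run over the sequences in which each $r$ occurs $k_r$ times. For $k=0$ these are simply $e_j$ and $e_j^*$. Let $u_K$ and $v_K$ be the exterior products over $a\in K$, taken in a fixed order. For $\kappa>0$ define the operator
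\begin{equation}\tag{9}
Q_\kappa(B)=\sum_{K\ \kappa\text{-optimal}}u_K\otimes v_K
\end{equation}
on $\wedge^d\cF$. It is a polynomial in $B$, and only finitely many different polynomials occur as $\kappa$ varies. Let $Q_+$ be the one that occurs for all small $\kappa>0$. We call $B$ {\it generic} if $Q_\kappa(B)\ne0$ for all $\kappa>0$.

\medskip
{\bf Proposition 1}. Let all $\nu_r>0$ and fix any coupling $B$. For every sufficiently small $\al>0$, the rate $\Lambda_d(\al)=\limsup_{t\to\infty}X_d/t$ is finite, and $X_d=\Lambda_d(\al)t+O(\ln t)$ for typical $t$. Its limit as $\al\to0$ exists, equals $\ep(K)$ for some set $K$, and satisfies
\begin{equation}\tag{10}
S_d(\infty)\le\lim_{\al\to0}\Lambda_d(\al)\le S_d(0).
\end{equation}
If $Q_+(B)\ne0$, then
\begin{equation}\tag{11}
\lim_{\al\to0}\Lambda_d(\al)=S_d(0).
\end{equation}
If in addition the $0$-optimal set is unique, no times need to be excluded.

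\medskip
Appendices A and B contain the proof. Taking differences in $d$ shows that, for couplings generic for both $d$ and $d-1$, the rate of the $d$th singular value tends to the $d$th largest of the numbers $\re\lbd_j-k\cdot\nu$.

The next statement describes what lies between the two orders of limits, (4) and (11). It allows $\nu_r=0$.

\medskip
{\bf Proposition 2}. Let $\nu_r\ge0$ and $\kappa>0$. For every coupling, as $t\to\infty$,
\begin{equation}\tag{12}
X_d\big(e^{-\kappa t/2},t\big)\le S_d(\kappa)\,t+O(\ln t).
\end{equation}
If $Q_\kappa(B)\ne0$, then (12) is an equality for typical $t$. If also the $\lbd_j$ are real, it is an equality for all large $t$.

\medskip
This is proved in Appendix C. In other words, the growth rate observed at the time $t=(2/\kappa)\ln(1/\al)$ is $S_d(\kappa)$. It remains to show that the hypothesis on $B$ is almost always met.

\medskip
{\bf Proposition 3}. For every drift $J$, all $\nu_r\ge0$ and every $\kappa>0$, there is a coupling by traceless operators of finite rank with $Q_\kappa(B)\ne0$. Consequently the generic couplings form an open dense set. For finite $n$, almost every coupling is generic. This remains true within the real, the Hermitian and the anti-Hermitian matrices, with or without the constraint of zero trace.

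\medskip
The proof is in Appendix D. By (10) and (11), the worst coupling at given correlation times gives the limit $S_d(0)$, and almost every coupling is a worst one.

The mechanism is as follows. Early on, $|k|$ actions of the noise move a perturbation into the direction $e_j$, where it evolves at the rate $\lbd_j$. Near the end, $|k|$ further actions move it out again. Averaging leaves a term of size $\al^{2|k|}e^{\mu_at}$. Different $k$ lead to independent directions, so one rapidly growing direction can contribute to the volume several times. This cannot happen if $J$ and $B$ are diagonal in the same basis, as they are in Refs.~[1,3].

\section{Criterion of asymptotic expansion}

{\bf Proposition 4}. Let all $\nu_r>0$, and put $\nu_*=\min_r\nu_r$. In (a) and (b), let $n$ be finite and $X=X_n$.

(a) If $S_n(0)<0$, then for every coupling and all sufficiently small $\al$, $X\to-\infty$ as $t\to\infty$. This is the case whenever $\re\lbd_1<0$.

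(b) If $S_n(0)>0$, then for generic coupling and all sufficiently small $\al>0$, $X\to+\infty$ for typical $t$. The rate of expansion tends to $S_n(0)$ as $\al\to0$.

(c) The limit $\lim_{\al\to0}\Lambda_d(\al)$ equals the isolated rate (4) for all couplings if and only if $\nu_*\ge\re(\lbd_1-\lbd_d)$.

\medskip
{\it Proof}. Parts (a) and (b) are Proposition 1 with $d=n$. By Propositions 1 and 3, the equality in (c) holds for all couplings exactly when $S_d(0)=S_d(\infty)$. This means that the highest level with $k\ne0$, which is $\re\lbd_1-\nu_*$, does not exceed $\re\lbd_d$. \hfill$\Box$

\medskip
By (a), the principle of asymptotic expansion fails for every stable matrix drift at finite correlation times, even for the worst coupling. The expansion of the damped oscillator in Ref.~[1] at arbitrarily weak noise is therefore tied to its infinite correlation time.

On the border $S_n(0)=0$ both signs occur. For instance, $n=m=1$, $J=i\omega$ and $\gamma=0$ give $X=\al^2\,\re(B^2)\int_0^t(t-s)e^{-\nu s}ds$.

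For a single noise the criterion is explicit. An optimal set consists of the modes $(j,0),\ldots,(j,n_j-1)$, where $n_j\ge0$ and $\sum_jn_j=n$. Hence
\begin{equation}\tag{13}
S_n(\kappa)=\max_{n_1+\cdots+n_n=n}\ \sum_j\Big[n_j\re\lbd_j-(\nu+\kappa)\frac{n_j(n_j-1)}2\Big].
\end{equation}
Take an unstable system that does not expand when isolated, so that $\re{\rm Tr}J\le0<\re\lbd_1$. By (13), $S_n(\kappa)$ is positive exactly when $\nu+\kappa<\nu_c$, where
\begin{equation}\tag{14}
\nu_c=\max_{(n_j)\ne(1,\ldots,1)}\ \frac{2\sum_jn_j\re\lbd_j}{\sum_jn_j(n_j-1)}>0 .
\end{equation}
Thus the {\it critical correlation time} is $1/\nu_c$. Above it, generic weak noise produces expansion at a rate that does not vanish with the noise. Below it, a system with $\re{\rm Tr}J<0$ contracts for every weak coupling. For volume-preserving drift, part (c) gives $\nu_c=\re(\lbd_1-\lbd_n)$.

Proposition 2 also locates the onset of expansion. For $\nu<\nu_c$ and generic coupling, the rate observed on the logarithmic time scale becomes positive at
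\begin{equation}\tag{15}
t_*=\frac{2\ln(1/\al)}{\nu_c-\nu}.
\end{equation}
This includes the noise of Ref.~[1], for which $\nu=0$. In the commuting examples of that paper, the noise needs a time of order $1/\al$ or longer to change $X$ appreciably.

\section{Exponents for particular systems}

The genericity condition can be checked directly for couplings with a prescribed structure. In both examples $m=1$.

\subsection{Inverted oscillator with random stiffness}

Consider
\begin{equation}\tag{16}
\ddot x+2\Gamma\dot x=(\omega^2+\al\xi)x,\qquad\Gamma\ge0,\quad\omega>0,
\end{equation}
with the state $(x,\dot x)$. Put $\Omega=\sqrt{\Gamma^2+\omega^2}$. Then $\lbd_{1,2}=-\Gamma\pm\Omega$ and $e_j=(1,\lbd_j)$. Since $Be_j=(0,1)=(e_1-e_2)/2\Omega$, we have $B_{12}B_{21}=-1/4\Omega^2$ in this basis. Formula (13) gives
\begin{equation}\tag{17}
S_2(\kappa)=\max\{-2\Gamma,\ 2(\Omega-\Gamma)-\nu-\kappa\},\qquad \nu_c=2(\Omega-\Gamma).
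\end{equation}
For $\nu+\kappa<2\Omega$ the only optimal set is $\{(1,0),(1,1)\}$, and (7)--(9) yield
\[
Q_\kappa=\frac{B_{12}B_{21}}{(\lbd_1-\lbd_2-\nu)^2}=-\frac1{4\Omega^2(2\Omega-\nu)^2}\ne0 .
\]
Without friction, every realization of (16) preserves area exactly. Nevertheless, for $0<\nu<2\omega$,
\begin{equation}\tag{18}
\lim_{t\to\infty}\lim_{\al\to0}\frac Xt=0,\qquad
\lim_{\al\to0}\lim_{t\to\infty}\frac Xt=2\omega-\nu .
\end{equation}

\subsection{Diffusion in a random potential}

Consider, on $[0,1]$ with zero boundary values,
\begin{equation}\tag{19}
\frac{\partial y}{\partial t}=D\frac{\partial^2y}{\partial x^2}+\al\,\xi(t)\,b(x)\,y ,
\end{equation}
where $D>0$, $\nu>0$, and $b$ is real and continuous. Here $e_j=\sqrt2\sin\pi jx$ and $\lbd_j=-\pi^2Dj^2$. Both $J$ and $B$ are self-adjoint, so $v_a$ is the adjoint of $u_a$. Hence $Q_\kappa$ is a sum of nonnegative operators, and it is enough to find one optimal $K$ with $u_K\ne0$.

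Fix an optimal $K$. Its modes have $j\le d$. Take $b=2\cos\pi Lx$, with an integer $L\ge d$ so large that $\lbd_L<\mu_a$ for all $a\in K$. Then $Be_i=e_{i+L}+e_{i-L}$, where $e_{-i}=-e_i$. The highest harmonic in $u_{(j,k)}$ is $e_{j+kL}$, with the coefficient
\[
\sqrt{k!}\ \prod_{i=1}^k\big[\mu_a+(k-i)\nu-\lbd_{j+iL}\big]^{-1}>0 .
\]
The numbers $j+kL$ are distinct, so $u_K\ne0$. Thus $Q_\kappa$ is a nonzero polynomial in $b$, and (11) holds for an open dense set of potentials.

The number of pairs $(j,k)$ with $\pi^2Dj^2+k\nu\le E$ is asymptotically $2E^{3/2}/(3\pi\nu\sqrt D)$. Summing the first $d$ levels gives, as $d\to\infty$,
\begin{equation}\tag{20}
S_d(0)\simeq-\frac35\Big(\frac{3\pi\nu\sqrt D}2\Big)^{2/3}d^{5/3},\qquad
S_d(\infty)\simeq-\frac{\pi^2D}3\,d^3 .
\end{equation}
The system still contracts. However, vanishingly weak noise lowers the power of $d$ in the contraction rate from $3$ to $5/3$.

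\section{Conclusion}

The weak-noise behaviour of the expansion exponents is governed by one piecewise linear function $S_d(\kappa)$. Its value at $\kappa=\infty$ is the rate of the isolated system, and its value at $\kappa=0$ is the large-time rate of the quasi-isolated system. The intermediate values are observed at times of order $\ln(1/\al)$. The function is an upper bound for every coupling and is attained for generic ones.

The noncommutativity of limits found in Ref.~[1] thereby extends from the exponent to its growth rate, and it occurs at finite correlation times. The principle of asymptotic expansion holds for generic coupling when $S_n(0)>0$, and fails for every coupling when $S_n(0)<0$.

The results concern the averaged multiplier matrix and not individual realizations, as example (16) makes clear. We have not treated general trajectories of nonlinear systems, or the large-time limit at fixed $\al$ when some $\nu_r$ vanishes.

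\section*{Appendix A: Factorization of the averaged matrix}

Constants below may depend on $J$, $B$, $d$, the noise parameters and $\kappa$, but not on $t$ or on small $\al$. Put $\rho=\re\lbd_1+1$. Fix a number $c$, different from all $\re\mu_a$, such that
\begin{equation}\tag{A1}
c+(d-1)\rho<S_d(\infty)-1 .
\end{equation}
In particular $c<\re\lbd_d$.

\medskip
{\it Step 1: the enlarged system.} Let ${\cal H}=\cF\otimes\ell^2$, where $\ell^2$ has the orthonormal basis $|k\rangle$. Let $P$ project onto $\cF\otimes|0\rangle$, which we identify with $\cF$. With $1_r$ the $r$th unit vector, define
\[
{\cal N}|k\rangle=(k\cdot\nu)|k\rangle,\qquad
q_r|k\rangle=\sqrt{k_r}\,|k-1_r\rangle+\sqrt{k_r+1}\,|k+1_r\rangle ,
\]
\[
H_\al=H_0+\al W+\al^2Y,\quad H_0=J-{\cal N},\quad
W=\sum_rB_r\otimes q_r,\quad Y=\sum_r\gamma_rB_r^2 .
\]

Assume first that all $\nu_r>0$. Then $\|We^{tH_0}\|\le Ct^{-1/2}$ for $0<t\le1$. Taking the Laplace transform shows that $W$ is bounded relative to $H_0$. We use the Miyadera--Voigt theorem [14, Section III.3]: if $V$ is relatively bounded and $\int_0^1\|Ve^{tH_0}x\|dt\le\theta\|x\|$ on the domain of $H_0$, with $\theta<1$, then $H_0+V$ generates a semigroup given by the Dyson series. For small $\al$ this provides $T_\al(t)=e^{tH_\al}$, with $\|T_\al(t)-T_0(t)\|=O(\al)$ on bounded time intervals. We claim that
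\begin{equation}\tag{A2}
\bar M(\al,t)=PT_\al(t)P .
\end{equation}

Pass to the It\^o form of (1) and average over the white noises at fixed $\zeta$. This leaves an ordinary equation with the generator $J+\al^2Y+\al\sum_r\zeta_rB_r$. Now expand both sides of (A2) in Dyson series about $J+\al^2Y$. The operator factors coincide. At order $p$, with $t_1<\cdots<t_p$, the scalar factors are
\[
\langle\zeta_{r_p}(t_p)\cdots\zeta_{r_1}(t_1)\rangle
\qquad\text{and}\qquad
\langle0|q_{r_p}e^{-(t_p-t_{p-1}){\cal N}}q_{r_{p-1}}\cdots e^{-(t_2-t_1){\cal N}}q_{r_1}|0\rangle .
\]
By Wick's theorem, both equal the sum over pairings with the pair value $\delta_{rr'}e^{-\nu_r|t-t'|}$. H\"older's inequality bounds the mean modulus of a product of $p$ factors $\zeta$ by $\sqrt{p!}$. Hence the term of order $p$ is at most
\begin{equation}\tag{A3}
Ce^{\rho t}(C\al t)^p/\sqrt{p!}\, .
\end{equation}
This justifies averaging term by term and proves (A2).

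If some $\nu_r=0$, we need only the case $\al=e^{-\kappa t/2}$. We then compress all operators to $|k|\le N$, with $N\ge d$, which makes $W$ bounded. The terms of order $p\le2N$ do not change. The others still obey (A3), since each scalar factor is a sum of nonnegative terms and the compression only removes some of them. So (A2) holds with the error $O((\al t)^{2N+1}e^{\rho t})$. For large $N$ this is $O(e^{ct})$.

\medskip
{\it Step 2: the spectral decomposition.} Let $I$ be the finite set of modes with $\re\mu_a>c$ (and $|k|\le N$ in the compressed case). It contains all the optimal sets that we use. Divide $I$ into {\it blocks} of modes having the same $\mu_a$. The generalized eigenspace of $H_0$ at $\mu$ is spanned by the vectors $f_a=e_j\otimes|k\rangle$ of the corresponding block. Let $f_a^*$ be the dual functionals.

On a small circle around each such $\mu$, the series
\begin{equation}\tag{A4}
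(z-H_\al)^{-1}=(z-H_0)^{-1}\sum_{p\ge0}\big[(\al W+\al^2Y)(z-H_0)^{-1}\big]^p
\end{equation}
converges for small complex $\al$. Therefore the Riesz projection $\Pi_\mu$ for this circle and the operator $H_\al\Pi_\mu$ are analytic in $\al$, and $\Pi_\mu$ has constant rank. Put $\Pi=\sum_\mu\Pi_\mu$.

At $\al=0$, the semigroup on the range of $1-\Pi$ has growth rate below $c$. So $\|T_\al(t_1)(1-\Pi)\|<e^{ct_1}$ for some $t_1>0$ at $\al=0$. By continuity, the inequality persists for small $\al$. The semigroup property then gives $\|T_\al(t)(1-\Pi)\|\le Ce^{ct}$ for all $t$.

Let $\Phi:\mathbb C^I\to{\cal H}$ have the columns $\Pi_{\mu_a}f_a$, and let $\Psi:{\cal H}\to\mathbb C^I$ have the rows $f_a^*\Pi_{\mu_a}$. The matrices
\[
G=\Psi\Phi=1+O(\al),\qquad A=G^{-1}\Psi H_\al\Phi
\]
are analytic in $\al$ and block diagonal. At $\al=0$, each block of $A$ is $\mu$ plus a nilpotent matrix. The columns of $\Phi$ form a basis of the range of $\Pi$, so $T_\al(t)\Pi=\Phi e^{tA}G^{-1}\Psi$. Consequently
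\begin{equation}\tag{A5}
\bar M(\al,t)=(P\Phi)\,e^{tA}G^{-1}(\Psi P)+O(e^{ct}),
\end{equation}
and the first term is $O(e^{\rho t})$.

The operator $W$ changes $|k|$ by one, whereas $H_0$ and $Y$ preserve it. The lowest term of (A4) connecting $|k\rangle$ with $|0\rangle$ thus has exactly $|k|$ factors $W$ and no factor $Y$. Its contour integral is (7) or (8). Hence
\[
P\Pi_{\mu_a}f_a=\al^{|k|}[u_a+O(\al)],\qquad
f_a^*\Pi_{\mu_a}P=\al^{|k|}[v_a+O(\al)] .
\]

\medskip
{\it Step 3: the exterior power.} For bounded operators,
\[
\|{\wedge}^d(L+L')-\wedge^dL\|\le d\,\|L'\|\,(\|L\|+\|L'\|)^{d-1}.
\]
Apply this to (A5), and use (A1) and the Cauchy--Binet formula. We obtain
\begin{equation}\tag{A6}
\wedge^d\bar M=\sum_{K\sim K'}\al^{w(K)+w(K')}E_{KK'}(\al,t)\,
\big[u_K\otimes v_{K'}+O(\al)\big]+O\big(e^{(S_d(\infty)-1)t}\big).
\end{equation}
Here $E_{KK'}$ is the minor of $e^{tA}G^{-1}$ with rows $K$ and columns $K'$. The relation $K\sim K'$ means that the sets $K,K'\subset I$ have equally many modes in each block. It implies $\ep(K)=\ep(K')$, and all other minors vanish.

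The square brackets in (A6) are analytic in $\al$ and independent of $t$. Each $E_{KK'}$ is analytic in $\al$ and is an exponential polynomial in $t$, whose exponents tend to $\sum_{a\in K}\mu_a$ as $\al\to0$. Finally,
\begin{equation}\tag{A7}
E_{KK'}(\al,0)=\delta_{KK'}+O(\al).
\end{equation}

\section*{Appendix B: Proof of Proposition 1}

We first record an elementary fact.

\medskip
{\bf Lemma}. Let $Z(t)$ be a nonzero exponential polynomial with operator coefficients, and let $\Lambda$ be the largest real part of its exponents. Suppose that $L(t)=Z(t)+O(e^{(\Lambda-\eta)t})$ with $\eta>0$. Then $\ln\|L(t)\|\le\Lambda t+O(\ln t)$, with equality for typical $t$.

\medskip
{\it Proof}. The upper bound is clear. Some matrix element of $L$ has the form $t^qe^{\Lambda t}[h(t)+O(1/t)]$, where $h=\sum_lc_le^{i\omega_lt}$ has distinct real frequencies and nonzero coefficients. All translates of $h$ belong to the compact family obtained by changing the phases of the $c_l$. Every member of this family is a nonzero analytic function.

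It follows that the measure of $\{t\in[s,s+1]:|h(t)|<\delta\}$ tends to zero with $\delta$, uniformly in $s$. Indeed, otherwise a uniform limit of translates would vanish on a set of positive measure. Hence the set where $|h(t)|<t^{-1/2}$ has zero density. Outside it the lower bound holds. \hfill$\Box$

\medskip
Let $F_s(\al,t)$ be the part of the sum (A6) with $\ep(K)=s$. At $\al=0$ the vectors $e_1,\ldots,e_d$ span an invariant subspace, so $\|{\wedge}^d\bar M(0,t)\|\ge e^{tS_d(\infty)}$. The terms with $s<S_d(\infty)$ and the remainder grow more slowly. Hence some $F_s$ with $s\ge S_d(\infty)$ is not identically zero. Let $s_*$ be the largest such $s$. By (6), $s_*\le S_d(0)$.

Choose $t_0$ such that the analytic function $F_{s_*}(\al,t_0)$ of $\al$ is not identically zero. It is then nonzero for all small $\al>0$. For these $\al$, $F_{s_*}(\al,\cdot)$ is a nonzero exponential polynomial, and the real parts of its exponents tend to $s_*$ as $\al\to0$. The rest of (A6) is exponentially smaller. The Lemma gives the stated behaviour of $X_d$, together with $\Lambda_d(\al)\to s_*$. This proves (10).

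Let $w_0$ be the least weight of a $0$-optimal set. For small $\kappa>0$, the $\kappa$-optimal sets are exactly the $0$-optimal sets of weight $w_0$. By (A6) and (A7),
\[
F_{S_d(0)}(\al,0)=\al^{2w_0}\big[Q_+(B)+O(\al)\big].
\]
If $Q_+(B)\ne0$, then $s_*=S_d(0)$, which is (11).

If the $0$-optimal set $K$ is unique, it is a union of blocks. Then $E_{KK}=e^{t\,{\rm Tr}A_K}/\det G_K$, where the subscript denotes the submatrix on $K$. So $F_{s_*}$ is a single exponential, and $X_d-\Lambda_d(\al)t$ has a finite limit as $t\to\infty$. \hfill$\Box$

\section*{Appendix C: Proof of Proposition 2}

Put $\al=e^{-\kappa t/2}$. A block of $A$ has the form $\mu+{\sf n}+O(\al)$ with ${\sf n}$ nilpotent. The norm of $e^{t{\sf n}}$ grows at most polynomially, while $\al$ is exponentially small. The Dyson series about $\mu+{\sf n}$ therefore gives, for some fixed $q$,
\[
E_{KK'}(\al,t)=E_{KK'}(0,t)+O\big(\al t^qe^{t\ep(K)}\big).
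\]
The minor $E_{KK'}(0,t)$ is a polynomial in $t$ times $\exp(t\sum_{a\in K}\mu_a)$. For $K\sim K'$,
\[
\al^{w(K)+w(K')}e^{t\ep(K)}
=\exp\Big\{\frac t2\big[\ep(K)-\kappa w(K)\big]+\frac t2\big[\ep(K')-\kappa w(K')\big]\Big\}.
\]
This equals $e^{tS_d(\kappa)}$ if both sets are $\kappa$-optimal, and is exponentially smaller otherwise. Since $S_d(\kappa)\ge S_d(\infty)$, equation (A6) becomes
\[
\wedge^d\bar M=Z(t)+O\big(e^{(S_d(\kappa)-\eta)t}\big),\qquad\eta>0,
\]
\[
Z(t)=\sum_{K\sim K'\ \text{both }\kappa\text{-optimal}}
e^{-\kappa t[w(K)+w(K')]/2}\,E_{KK'}(0,t)\;u_K\otimes v_{K'} .
\]
All exponents of $Z$ have real part $S_d(\kappa)$, which proves (12). By (A7), $Z(0)=Q_\kappa(B)$. If this is nonzero, the Lemma gives equality for typical $t$. If also the $\lbd_j$ are real, $Z$ is $e^{tS_d(\kappa)}$ times a nonzero polynomial, and no times need to be excluded. \hfill$\Box$

\section*{Appendix D: Proof of Proposition 3}

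Fix $\kappa>0$, and let $\ell_*$ be the $d$th largest level. A set of $d$ modes is optimal exactly when it contains all modes above $\ell_*$ and none below. Call an optimal set {\it minimal} if it has the least weight $w_0$ among the optimal sets.

The term $u_K\otimes v_K$ is homogeneous of degree $2w(K)$ in $B$. So the sum $Q^0$ over the minimal sets is a homogeneous component of $Q_\kappa$. It suffices to find a traceless $B$ of finite rank with $Q^0(B)\ne0$, since then $Q_\kappa$ is nonzero at a suitable multiple of $B$.

\medskip
{\it Step 1: reduction to diagonal drift.} We look for $B$ in the form
\[
B_r=\sum_{i,i'\le d}\beta^r_{ii'}\;e_i\otimes e_{i'}^* .
\]
Then (7) and (8) involve only the finite-dimensional space spanned by the $e_j$ with $\re\lbd_j\ge\re\lbd_d$. Rescaling $e_j$ to $\delta^je_j$ does not change the products $u_a\otimes v_a$. In the rescaled basis, the off-diagonal entries of $J$ tend to zero with $\delta$.

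Keep the matrices $\beta^r$ fixed in that basis. The residues are integrals over fixed circles, so the matrix of $Q^0$ is continuous at $\delta=0$. It is therefore enough to treat diagonal $J$.

\medskip
{\it Step 2: construction of the coupling.} Choose a minimal set $K$. Call $j$ a {\it root} if $(j,0)\in K$. By exchanging modes $(j,0)$ at the level $\ell_*$, we can arrange that the roots are $1,\ldots,g$. Then
\begin{equation}\tag{D1}
\re\lbd_i<\ell(a)\le\re\mu_a
\qquad\text{for all }i>g\text{ and all }a=(j,k)\in K\text{ with }k\ne0 .
\end{equation}
Indeed, if the first inequality failed, replacing $a$ by $(i,0)$ would give an optimal set of smaller weight.

Choose a bijection $\pi:K\to\{1,\ldots,d\}$ with $\pi(j,0)=j$. For each $(j,k)\in K$ with $k\ne0$, let $r$ be the first index with $k_r>0$. The mode $(j,k-1_r)$ belongs to $K$. Join $\pi(j,k)$ to $\pi(j,k-1_r)$ by an edge of colour $r$.

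This produces a forest on $\{1,\ldots,d\}$, with one tree for each root. The vertex $\pi(j,k)$ has depth $|k|$, and the path to it from $j$ has $k_r$ edges of colour $r$. The depths add up to $w_0$. Let $\beta^r$ be the adjacency matrix of the edges of colour $r$. It is symmetric and has zero diagonal.

By this symmetry, $v_a(e_i)=e_i^*(u_a)$. Hence
\begin{equation}\tag{D2}
(e_1^*\wedge\cdots\wedge e_d^*)\,Q^0\,(e_1\wedge\cdots\wedge e_d)=\sum_{K'\ \text{minimal}}\Delta(K')^2,
\end{equation}
where $\Delta(K')=\det[e_i^*(u_a)]_{i\le d,\;a\in K'}$. We show that exactly one of these determinants is nonzero.

\medskip
{\it Step 3: the determinants.} By (7), the entry $e_i^*(u_{(j,k)})$ is a sum over the walks from $j$ to $i$ that have $k_r$ steps of each colour $r$. Let $j$ be a root. The entry vanishes if the depth of $i$ exceeds $|k|$. If the depth equals $|k|$, the walk must be the direct path. The entry then vanishes unless $a=(j,k)\in K$ and $i=\pi(a)$.

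In that remaining case the entry is $\sqrt{k!}$ times a single residue. The function is $(z-\mu_a)^{-1}$ multiplied by factors $(z+k'\cdot\nu-\lbd_{i'})^{-1}$ with $i'>g$ and $k'\ge0$. By (D1), these factors are regular and nonzero at $z=\mu_a$. So the entry is nonzero.

Let $K'$ be a minimal set, and suppose first that $j$ is a root for every $(j,k)\in K'$. A nonzero term of $\Delta(K')$ assigns to each $(j,k)\in K'$ a different vertex, of depth at most $|k|$. The depths add up to $w_0=w(K')$, so each depth equals $|k|$. This forces $K'=K$, and the assignment must be $\pi$. Hence $\Delta(K)\ne0$, while $\Delta(K')=0$ for every other set of this kind.

Suppose next that $K'$ contains a mode $(j,k)$ with $j>g$. Then $(j,0)$ lies in $K'$ but not in $K$, so $\re\lbd_j=\ell_*$. By (D1), all modes of $K$ with $k\ne0$ lie above $\ell_*$, and therefore belong to $K'$. Since $K'\ne K$, the set $K'$ omits some mode $(i,0)\in K$, whose level must be $\ell_*$. The modes $(i,k)$ with $k\ne0$ lie below $\ell_*$, so $i$ is an isolated vertex of the forest. Consequently $e_i^*(u_a)=0$ for all $a\in K'$, and $\Delta(K')=0$.

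The sum (D2) thus equals $\Delta(K)^2\ne0$, which proves the first assertion.

\medskip
{\it Step 4: genericity.} The zero set of a nonzero continuous polynomial is closed and nowhere dense. In finite dimension it also has measure zero. Only finitely many polynomials $Q_\kappa$ occur, so the generic couplings have the stated properties.

Finally, each $Q_\kappa$ is holomorphic in the entries of $B$. The real, the Hermitian and the anti-Hermitian matrices are real forms of the space of complex matrices. Their traceless parts are real forms of the space of traceless complex matrices. A holomorphic polynomial that vanishes on a real form vanishes on the whole complex space. Hence $Q_\kappa$ is nonzero on each of these classes. \hfill$\Box$

\end{document}
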